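\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The degree threshold for building spanning trees\\ in $n$ moves in Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maker and Breaker alternately claim edges of $K_n$, and Maker wants to build a given spanning tree $T$ as fast as she can. Clemens, Ferber, Glebov, Hefetz and Liebenau showed that $n+1$ moves suffice if $T$ has bounded degree, and conjectured that $n$ moves do. We prove that $n$ moves suffice for all trees of maximum degree up to $(1+o(1))\,n\ln\ln n/\ln n$, and that this threshold is sharp. More generally, for every large $k$, the hardest tree of maximum degree at most $n/k$ takes between $n+\lfloor n/(k+4)!\rfloor$ and $n+\lfloor n/(k-\lceil\log_2^4k\rceil)!\rfloor$ moves.
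\end{abstract}

\section{Introduction}

Fix a tree $T$ on $n$ vertices. In the \emph{tree embedding game}, Breaker and Maker alternately claim unclaimed edges of $K_n$, one edge per move, and Breaker starts. Maker wins once her graph contains a copy of $T$. Let $\tau(T)$ be the least number of moves within which she can force a win, with $\tau(T)=\infty$ if she cannot. Let $\tau(n,\Delta)$ be the maximum of $\tau(T)$ over all $n$-vertex trees of maximum degree at most $\Delta$.

Clearly $\tau(T)\ge n-1$. Equality holds for long paths, by a theorem of Hefetz, Krivelevich, Stojakovi\'c and Szab\'o~\cite{HKSS}. Ferber, Hefetz and Krivelevich~\cite{FHK} proved that $\tau(n,n^{\varepsilon})=n+o(n)$ for $\varepsilon<0.05$. Clemens, Ferber, Glebov, Hefetz and Liebenau~\cite{CFGHL} proved that $\tau(n,\Delta)\le n+1$ for fixed $\Delta$ and large $n$. They observed that some bounded degree trees need $n$ moves, and conjectured that $n$ moves always suffice for such trees.

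Larger degrees have been reached when speed is not required. Improving on~\cite{HY,JKS}, Adamski et al.~\cite{Univ} showed that Maker can build a graph containing all spanning trees of maximum degree at most $cn/\ln n$. In the Waiter-Client version of the game, $n$ rounds suffice up to degree $c\sqrt n$~\cite{WC1}, and $n+O(\sqrt n)$ rounds suffice up to degree $(1/3-\varepsilon)n$~\cite{WC2}.

Our main result estimates $\tau(n,\Delta)$ in the whole range from constant to small linear $\Delta$. Throughout, $\log$ denotes the binary logarithm.

\begin{theorem}\label{main}
There is a constant $k_0$ such that, for all integers $k\ge k_0$ and $n\ge 6k$,
\[
n+\left\lfloor\frac{n}{(k+4)!}\right\rfloor\ \le\ \tau(n,n/k)\ \le\ n+\left\lfloor\frac{n}{(k-\lceil\log^4k\rceil)!}\right\rfloor .
\]
\end{theorem}

Let $k^*$ be the least integer with $k^*!>n$. By Theorem~\ref{main}, the largest $\Delta$ with $\tau(n,\Delta)\le n$ is $n/(k^*+O(\log^4k^*))$. Stirling's formula now gives the following, which proves the conjecture from~\cite{CFGHL} and shows how far it extends.

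\begin{corollary}\label{cor}
The largest $\Delta$ for which Maker can build every $n$-vertex tree of maximum degree at most $\Delta$ within $n$ moves is
\[
\frac{n}{\ln n}\bigl(\ln\ln n-\ln\ln\ln n-1+o(1)\bigr).
\]
\end{corollary}

Above this threshold the delay grows quickly. For fixed $c>1$ and $\Delta=cn\ln\ln n/\ln n$, Theorem~\ref{main} gives $\tau(n,\Delta)=n+n^{1-1/c+o(1)}$. For small linear $\Delta$ the delay is linear, unlike in the Waiter-Client game.

The factorial arises as follows. Suppose that $j$ vertices each still need $d$ leaves. By playing only at one of them, Breaker forces Maker to complete that vertex while about $d$ vertices are still unused. One of the other $j-1$ vertices then needs at least about $d/(j-1)$ leaves, and Breaker repeats the attack there. The main work is to show that no tree offers him much more. We deduce Theorem~\ref{main} from the next two results.

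\begin{theorem}\label{upper}
Let $k$ be a sufficiently large integer and let $T$ be a tree on $n\ge 2$ vertices with $\Delta(T)\le n/k$. Then $\tau(T)\le n+n/(k-\lceil\log^4k\rceil)!$. If $T$ has at least $(n/k)\log^4k$ vertices which are not leaves, then $\tau(T)\le n$.
\end{theorem}

\begin{theorem}\label{lower}
For all integers $k\ge2$ and $n\ge 6k$ we have $\tau(n,n/k)\ge n+\lfloor n/(k+4)!\rfloor$.
\end{theorem}

Section~\ref{sec:most} shows how to embed almost all of a tree without wasting a move, and Section~\ref{sec:end} shows how to finish. As in~\cite{CFGHL,FHK,Kri}, we then distinguish trees according to whether they have a long bare path. Theorem~\ref{upper} is proved for these two classes in Sections~\ref{sec:path} and~\ref{sec:leaves}. Theorem~\ref{lower} is proved in Section~\ref{sec:lower}, and Section~\ref{sec:open} lists open problems.

\subsection{Notation and terminology}

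The graphs of Maker and Breaker are $M$ and $B$, and unclaimed edges are \emph{free}. A \emph{round} is a move of Breaker followed by a move of Maker. Positions are considered between rounds unless stated otherwise. All of Maker's strategies allow Breaker to pass. A move of Maker is \emph{wasted} if its edge is not in her final copy of $T$. A \emph{support} of $T$ is a neighbour of a leaf.

In proving Theorem~\ref{upper} we may assume that $k\le\log n$, since for $k=\lfloor\log n\rfloor$ the factorial already exceeds $n$. In Sections~\ref{sec:most}--\ref{sec:leaves} we put
\[
\Delta=\frac nk,\qquad a=\lceil\log k\rceil+4,\qquad m=100a^2,\qquad \kappa=k-\lceil\log^4k\rceil,\qquad t_0=\frac{\Delta\log^4k}{2},
\]
and we let $t$ be the number of non-leaves of $T$. Asymptotic notation in these sections refers to $k\to\infty$, uniformly in $n$ and $T$. Note that $\Delta\ge n/\log n$ exceeds every fixed power of $k$. A \emph{long bare path} is a path with $m+2$ vertices, all of degree two in $T$.

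Maker will choose a subforest $H$ of $T$ with at most two components, and a root in each component. The set $P=V(T)\setminus V(H)$ is the \emph{reserve}. Children and ancestors refer to $H$. She maps the roots to arbitrary vertices of $K_n$, and we identify embedded vertices with their images.

Following~\cite{CFGHL}, vertices of $T$ which are not yet embedded are \emph{new}, unused vertices of $K_n$ are \emph{available}, and an embedded vertex with a new neighbour in $T$ is \emph{open}. The set of available vertices is $A$. To \emph{embed} a new neighbour of $u$ at $x\in A$, or to \emph{attach} $x$ to $u$, means to claim $ux$ and extend the embedding accordingly. A \emph{mark} of an open vertex $u$ is a vertex $x\in A$ with $ux\in E(B)$. An embedded vertex is \emph{active} if it has a new child in $H$. It \emph{carries} those new vertices of $H$ whose nearest embedded ancestor it is.

A set $F\subseteq V(H)$ is \emph{hereditary} if it contains no root and contains all children of its members. Grouping the vertices of $F$ by their nearest ancestor outside $F$ partitions $F$ into \emph{loads}. The \emph{width} of $F$ is the size of a largest load. If all new vertices of $H$ lie in $F$, then no vertex carries more than the width of $F$.

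\section{Embedding most of the tree}\label{sec:most}

For an integer $b\ge1$, call a position \emph{$b$-tidy} if
\begin{itemize}
\item every active vertex has at most $b$ marks;
\item every other open vertex $u$ has at most $b+d_T(u)$ marks;
\item every forest in $B[A]$ has fewer than $b$ edges.
\end{itemize}
The initial position is $1$-tidy. The idea of tolerating a few of Breaker's edges at each open vertex comes from the potential function in~\cite[Section 2]{CFGHL}. The next lemma provides our three basic operations.

\begin{lemma}\label{ops}
Suppose that the position is $b$-tidy.
\begin{enumerate}
\item[(i)] If $|A|>b$ and Maker names a new child of each of two active vertices, then in the next round she can embed one of these two children and keep the position $b$-tidy.
\item[(ii)] Maker can embed any path of new vertices descending from an active vertex, ending in a $(b+1)$-tidy position, provided that $|A|>b+1$ throughout.
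\item[(iii)] Let $u$ have $d$ new children and let $|A|\ge 2d+b$. Maker can \emph{close} $u$, that is, embed these children in any prescribed order and end in a $b$-tidy position, provided that she can make \emph{side moves} when required. For a side move she names a new child of each of two active vertices other than $u$, and embeds one of them. At the $i$th side move, at least $i$ and at most $d-1$ of the $d$ children have been embedded.
\end{enumerate}
\end{lemma}

\begin{proof}
A move of Breaker violates at most one bound in the definition. If it does, there is a \emph{critical set} $C$ of at least $b+1$ available vertices, such that using any vertex of $C$ restores tidiness. Indeed, if an open vertex has one mark too many, let $C$ be its set of marks. If $B[A]$ contains a forest with $b$ edges, let $C$ be the set of non-isolated vertices of $B[A]$. Each of these has degree at most $b$ in $B[A]$, and deleting it decreases the size of a largest forest.

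(i) One of the two active vertices still has at most $b$ marks. It therefore has a free edge to $C$, or to $A$ if there is no violation.

(ii) Maker keeps the bound on $B[A]$, allows one extra mark at every open vertex, and ensures that the last embedded vertex $v$ of the path has at most $b$ marks. If Breaker violates one of these bounds other than the one at $v$, she attaches a critical vertex to $v$. Otherwise she attaches any vertex which is not a mark of $v$.

(iii) Maker disregards the bound at $u$. If there is no violation, she embeds the next child at any vertex which is not a mark of $u$. If some critical vertex is not a mark of $u$, she embeds the next child there. Otherwise she uses a critical vertex in a side move, as in (i).

Thus $u$ gains marks only in rounds in which a child is embedded, and it loses a mark in every side move. After $c<d$ children and $\sigma$ side moves it has at most $b+c-\sigma$ marks, whereas $|A|\ge 2d+b-c-\sigma\ge b+c-\sigma+2$. So $u$ has a free edge to $A$ after Breaker's next move. The $i$th side move requires $b+c-(i-1)\ge b+1$, that is, $c\ge i$. At the end $u$ is not active and has at most $b+d$ marks.
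\end{proof}

These operations allow Maker to embed everything outside a large hereditary set while hardly touching that set.

\begin{lemma}\label{dispose}
Let $F$ be hereditary, with $|F|\ge10\Delta\log k$ and width at most $0.6|F|$. From the initial position and without wasting a move, Maker can reach an $(a-2)$-tidy position in which the embedded vertices are those of $X=V(H)\setminus F$ and at most $3\Delta\log k$ vertices of $F$.
\end{lemma}

\begin{proof}
Whenever Maker closes a vertex, she embeds its childless children last. We first describe her strategy assuming that side moves are possible.

\textbf{Stage I.} If the subtree of some vertex contains more than $0.6|F|$ vertices of $F$, let $v$ be a deepest such vertex; note that $v\in X$. By Lemma~\ref{ops}(ii), Maker embeds the path from the root to $v$. If $v$ has a child which itself has children, she includes one such child $v'$ in this path. She then closes $v$. From now on no vertex carries more than $0.6|F|$ vertices of $F$. While $v$ is being closed, this already holds for all vertices other than $v$.

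\textbf{Stage II.} Give each vertex of $X$ weight one plus its number of children in $F$. Let $\rho\le n$ be the total weight of the new vertices of $X$. Maker applies Lemma~\ref{ops}(i) to children in $X$ as long as two active vertices have such new children. Afterwards a single vertex $u$ carries all new vertices of $X$, if there are any. If $\rho\le\Delta$, she proceeds to Stage III.

Otherwise she takes a deepest vertex $v$, among $u$ and the new vertices of $X$, such that the new vertices of $X$ in its subtree weigh more than $\rho/2$. She embeds the path from $u$ to $v$, closes $v$, and repeats Stage II. As every vertex now carries weight at most $\rho/2$, there are at most $\lceil\log k\rceil$ such closings.

\textbf{Stage III.} As long as some active vertex has a new child in $X$, Maker closes it. The vertices closed in this stage have at most $\Delta+\rho\le2\Delta$ new children altogether.

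\medskip
Lemma~\ref{ops}(ii) is used at most $\lceil\log k\rceil+1$ times, so the final position is $(a-2)$-tidy. The number of embedded vertices of $F$ never exceeds $1+2\Delta(\lceil\log k\rceil+1)+4\Delta\le3\Delta\log k$. Hence at least $0.7|F|$ vertices of $F$ are always new, and $A$ is large enough for Lemma~\ref{ops}.

It remains to find two active vertices other than $u$ for the $i$th side move in the closing of a vertex $u$. If all new children of $u$ are childless, then the other active vertices carry at least $0.7|F|-\Delta>0.6|F|$ vertices of $F$. So there are at least two of them.

Otherwise, all children embedded in this closing have children of their own. There are at least $i$ of them and only $i-1$ side moves have been made, so one of them is active. In Stage I the same count, with $v'$ included, gives two active vertices. In later stages $u$ carried at most $0.6|F|$ vertices of $F$ when its closing began. Some new vertex of $F$ is not among these, and the vertex carrying it is a second active vertex.
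\end{proof}

We now come to the source of the factorial in Theorem~\ref{upper}. We need it for tidy positions and for one other kind of position. In a \emph{leaf position}, all new vertices are leaves of $T$, every open vertex has at most $a$ marks, and a set $Z$ of open vertices is specified. Each vertex of $Z$ has no marks and exactly one new neighbour, and these neighbours form the reserve $P$.

\begin{lemma}\label{level}
Consider an $(a-2)$-tidy position or a leaf position, with $|P|\ge10a$. Suppose that $H$ has $N$ new vertices and that no vertex carries more than $N/K$ of them, where the integer $K$ and the ratio $N/a$ are sufficiently large. Put
\[
h=\max\{1000a,\ N/(K-40)!\}.
\]
Without wasting a move, Maker can reach a position of the same kind in which the active vertices form $20$ groups, each carrying at most $h$ vertices and together carrying at least $8h$. In the tidy case $P$ is untouched. In the leaf case $Z$ loses at most $3a$ vertices.
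\end{lemma}

\begin{proof}
Maker will split the active vertices into groups. A newly embedded active vertex joins the group of its parent. The \emph{size} of a group is the number of vertices it carries. We first show that the following operations preserve the kind of the position, as long as at least three groups are non-empty.
\begin{enumerate}
\item[(O1)] Given two non-empty groups, Maker can play a round which decreases the size of one of them. This may fail in at most $a$ \emph{exceptional} rounds per group, in which she embeds some other vertex.
\item[(O2)] Maker can empty a group $G$ of size $s$ if the other groups have total size at least $s$. She needs at most $s+a$ side moves, each an application of (O1) to two other groups of her choice.
\end{enumerate}

In the tidy case (O1) is Lemma~\ref{ops}(i). For (O2), Maker closes the vertices of $G$ one after another. Each closing has fewer side moves than children. Hence at the start of each closing the other groups are together at least as large as $G$, and Lemma~\ref{ops}(iii) applies.

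Now consider the leaf case. Whenever Breaker claims $wx$, where $x\in A$ and $w$ is open and not in a group being emptied, Maker uses $x$ at once. Thus no new marks survive outside such a group. Call $x$ \emph{barred} from a non-empty group if it was initially a mark of every currently active vertex of that group. The set of these active vertices only shrinks, so at most $a$ vertices are ever barred from a given group.

For (O1), Maker attaches $x$ to one of the two groups which does not contain $w$. If Breaker's edge is not of the above form, she uses any vertex which is not barred. If $x$ is barred from the chosen group, the round is exceptional. She then attaches $x$ to a group which does not contain $w$, is not being emptied and does not bar $x$. If there is none, she attaches $x$ to a vertex of $Z\setminus\{w\}$, which leaves $Z$. Every vertex treated in this last way is barred from one of any three groups which are still non-empty, so there are at most $3a$ of them.

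For (O2), Maker answers an edge $wx$ with $w\notin G$ by attaching $x$ to $G$ if possible, and by a side move otherwise. After any other move she attaches an arbitrary vertex to $G$. Each side move removes a mark from every active vertex of $G$. So after $c<s$ attachments to $G$ and $\sigma$ side moves, such a vertex has at most $a+c-\sigma$ marks, while $|A|\ge 7a+2s-c-\sigma$. This shows that $\sigma\le s+a$ and that Maker always has a free edge.

\medskip
We next choose the groups. For $\lambda\in[1/2,1]$ define $h_{19},h_{20},\dots$ by
\[
h_{20}=h,\qquad h_i=\lambda(i-10)h_{i-1}\quad(i\ge20).
\]
For $\lambda=1$ we have $30h_{30}<2N\le(K-16)h_{K-16}$. Let $j>30$ be least such that $jh_j\ge2N$ for $\lambda=1$. Passing to $\lambda=1/2$ divides $jh_j$ by $2^{j-20}>j(j-10)/(j-1)$, and so brings it below $2N$. We can therefore fix $\lambda$ with $jh_j=2N$.

Distribute the active vertices among $j$ groups, always adding to a smallest group. All sizes are then within $N/K$ of $N/j$, and so at most $h_j$. Since $16\le j\le K-16$, they are also at least $N(K-j)/(jK)\ge8N/j^2\ge h_{j-1}$.

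Put $e_i=(a+1)(i+1)$. For $i\ge21$ we have $h_{i-1}\ge5h_{i-2}$ and $h_{i-2}\ge100a\cdot5^{i-21}\ge2e_i$. The \emph{shortfall below $y$} is the sum of $\max\{0,y-\text{size}\}$ over the remaining groups. Maker plays phases $i=j,j-1,\dots,21$. At the start of phase $i$ there are $i$ groups, each of size at most $h_i$, and the shortfall below $h_{i-1}$ is at most $e_i$.

In phase $i$ she first applies (O1) as long as two groups are larger than $h_{i-1}$. Rounding and exceptional rounds add at most $i+ai$ to the shortfall, which thus stays below $2e_i-a$. In particular, all groups still have size at least $h_{i-2}$.

She then empties a largest group by (O2), making side moves in groups larger than $h_{i-2}$. Even after $h_i+a$ side moves, the other groups have total size at least
\[
(i-1)h_{i-1}-2e_i-h_i\ \ge\ 8h_{i-1}\ >\ h_{i-1}+(i-2)h_{i-2}.
\]
Each of them has size at most $h_{i-1}$, so two of them are always larger than $h_{i-2}$, as required. Their shortfall below $h_{i-2}$ is at most $i+ai=e_{i-1}<h_{i-2}$. Hence none of them is emptied, and the next phase can start. After phase $21$ the groups are as claimed.
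\end{proof}

\section{Completing the embedding}\label{sec:end}

The reserve will be embedded by one of the next two lemmas. They are variants of the fast strategies for perfect matchings and Hamilton paths in~\cite{CFGHL,HKSS,HS} which tolerate linearly many missing edges. A Waiter-Client analogue of the first appears in~\cite{WC1}.

\begin{lemma}\label{match}
Let $\nu\ge6$. On $K_{\nu,\nu}$ with at most $\nu-6$ edges removed, Maker can build a perfect matching within $\nu+1$ moves.
\end{lemma}

\begin{proof}
Count the missing edges as Breaker's. While $j>6$ vertices on each side are unmatched, Maker adds a matching edge which meets two of Breaker's edges between unmatched vertices, or all of them if there are fewer. By induction he has at most $j-5$ such edges when she moves. If two of them share a vertex, she matches that vertex. If they form a matching containing $uw$ and $u'w'$, she claims $uw'$. She thus reaches a copy of $K_{6,6}$, with sides $U$ and $W$, in which all edges are free.

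In the next two rounds she claims matching edges $u_1w_1$ and $u_2w_2$, each time covering the end in $W$ of Breaker's edge if that end is unmatched. By symmetry, his third edge avoids $u_1$. Some unmatched $u_3\in U$ lies on none of his three edges. Maker claims $u_3w_1$, and we still regard $u_3$ as unmatched.

Call an edge of Breaker \emph{harmful} if it joins an unmatched vertex of $W$ to $u_1$ or to an unmatched vertex of $U$. In each of the next three rounds Maker adds a matching edge which avoids $u_3$ and meets all harmful edges. For a single harmful edge $uw$, she matches $w$ if $u\in\{u_1,u_3\}$ and matches $u$ otherwise. Two harmful edges $uw$ and $u'w'$ can occur only in the first of these rounds, and then we may assume $u\notin\{u_1,u_3\}$. She matches their common vertex if they have one, and claims $uw'$ otherwise.

The last vertex of $W$ now has free edges to both $u_1$ and $u_3$. Either of them completes a perfect matching.
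\end{proof}

\begin{lemma}\label{ham}
Let $\nu$ be sufficiently large. On $K_\nu$ with at most $\nu/100$ edges removed, Maker can build a Hamilton path between two prescribed vertices $x,y$ within $\nu$ moves.
\end{lemma}

\begin{proof}
Again count the missing edges as Breaker's.

\textbf{Stage I.} Maker covers the vertices other than $x,y$ by disjoint non-trivial paths, called \emph{pieces}. She first extends a matching greedily for as long as possible. The uncovered vertices then span a clique of $B$, so there are $O(\sqrt\nu)$ of them. She joins each to an end of a piece. This is possible because Breaker has at most $0.52\nu$ edges throughout this stage. There are now $\nu/2-O(\sqrt\nu)$ pieces, all but $O(\sqrt\nu)$ of which are single edges. At most $104$ vertices have degree above $\nu/100$ in $B$.

Using single-edge pieces $u_1u_2$, $u_3u_4$, $u_5u_6$ which avoid such vertices, Maker claims $yu_5$, $xu_1$ and $u_2u_3$, in this order. She chooses $u_3u_4$ last, with no edge of $B$ to $\{u_1,u_2\}$. She then claims $u_4u_1$ or $u_4u_2$. Her graph now contains two paths from $x$ which cover $u_1,\dots,u_4$ and end at different vertices $\alpha,\alpha'$. These three pieces are no longer counted as pieces. Put $\beta=u_6$ and call $\alpha,\alpha',\beta$ \emph{terminals}.

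From now on an \emph{end} is an end of a piece. An \emph{obstacle} is an edge of $B$ which joins ends of different pieces (weight $2$) or joins an end to a terminal (weight $3$). Maker may \emph{merge} two pieces by joining two ends. She may also \emph{append} a piece by joining one of its ends to $\beta$, after which its other end becomes $\beta$. Neither move creates an obstacle.

\textbf{Stage II.} Let $j$ be the current number of pieces. When Maker first moves in this stage, the total weight is at most $1.08\nu\le3j-60$. As long as she can merge at two ends which meet obstacles of total weight at least $6$, she does so. This preserves the bound $3j-60$ at her turns. Hence $j\ge20$, and every end can be used in some merge. When no such merge is left, every end therefore meets at most two obstacles.

Call a position \emph{good} if the obstacles form a matching which avoids $\alpha$ and $\alpha'$. We show that Maker can reach a good position with at least two pieces.

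Suppose first that every end meets at most one obstacle. Then all obstacles of weight $3$ lie at a single piece, since otherwise a merge of weight $6$ would exist. If two of them meet $\{\alpha,\alpha'\}$, Maker appends this piece. Otherwise one merge leaves at most one obstacle of weight $3$, and this one is at $\beta$. Either way the position is good.

Suppose next that some end $u$ meets two obstacles. No other end which meets an obstacle can be merged with $u$. So there are at most three other such ends, and at most eight obstacles. We claim that Maker can now destroy two obstacles in each move, or the only one, so that none is left after at most seven moves. If an end meets two obstacles, she merges there. Otherwise, if ends of different pieces meet different obstacles, she joins these ends. If neither applies and there are at least two obstacles, then there are exactly two, joining the ends of one piece to terminals. If both are at $\beta$, she appends another piece. If not, she appends this piece. This proves the claim.

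\textbf{Stage III.} While there are at least three pieces, Maker keeps the position good by merging at an end of Breaker's new obstacle, or arbitrarily if there is none. When two pieces are left, she destroys all obstacles in one move, as follows. A merge destroys all obstacles of weight $2$. There are at most two of weight $3$, namely an old one at $\beta$ and Breaker's last edge. A suitable merge destroys these too, unless they are the old obstacle $\beta z$ and a new obstacle at the other end $z'$ of the same piece. In that case $z$ meets no other obstacle. If the new obstacle is at $\alpha$ or $\alpha'$, Maker appends this piece at $z'$. If it is $\beta z'$, there is at most one obstacle of weight $2$, and she appends the other piece so that the new $\beta$ avoids it.

One piece, with ends $z,z'$, remains, and there are no obstacles. Breaker's next edge misses one of the triples $\{\beta z,z'\alpha,z'\alpha'\}$ and $\{\beta z',z\alpha,z\alpha'\}$. Maker claims the first edge of that triple and then one of the other two. This completes the path, and only one of her edges is not on it.
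\end{proof}

\begin{lemma}\label{finish}
In the setting of Lemma~\ref{level}, assume in the tidy case that $P$ is the interior of a long bare path whose ends are embedded and not active. Assume in the leaf case that $|Z|\ge25000a$.
\begin{enumerate}
\item[(i)] If $N\le(K-40)!$, then Maker can complete $T$ wasting at most one move.
\item[(ii)] If all new vertices of $H$ are leaves of $T$, then she can complete $T$ wasting at most $1+4N/(K-40)!$ moves.
\end{enumerate}
\end{lemma}

\begin{proof}
Maker applies Lemma~\ref{level}. Suppose first that $h=1000a$, which holds in (i). She embeds the at most $20000a$ new vertices of $H$ greedily. Meanwhile no active vertex has more than $20001a<|P|$ marks, so this is possible. In the leaf case Breaker then has at most $20000a\le|Z|-6$ edges between $Z$ and $A$, and Lemma~\ref{match} applies. In the tidy case he has at most $\binom a2+O(a)\le m/100$ edges among $A$ and the two ends of the bare path, and Lemma~\ref{ham} applies.

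It remains to prove (ii) when $h>1000a$. Let $R\in[8h,20h]$ be the number of new vertices of $H$. List them group by group and deal them cyclically into $\lfloor R/6\rfloor\ge h$ blocks. Each block has six or seven leaves, with distinct parents. Greedily assign to each block equally many available vertices which are not marks of these parents. This is possible since $|A|-R=|P|\ge7a$.

Each block now gives a free copy of $K_{6,6}$ or $K_{7,7}$. The $|P|$ unassigned vertices give one more board, on which the reserve can be embedded by Lemma~\ref{match} or~\ref{ham}. The boards are edge-disjoint. Maker answers on the board on which Breaker has just played if it is unfinished, and on any unfinished board otherwise. She wastes at most one move per board, so at most $1+4h$ moves in total.
\end{proof}

\section{Trees with a long bare path}\label{sec:path}

In this section $T$ is rooted at a leaf $r$. Let $Q$ be a descending path whose ends have degree two. Its \emph{body} is the component containing the interior of $Q$ after the two ends are deleted from $T$. To \emph{cut along $Q$} means to let $P$ be the body and $H=T-P$, rooted at $r$ and at the lower end of $Q$.

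Let $F$ be hereditary in $T$, of width at most $s$. Delete from $F$ the body of $Q$ and the path from $r$ to the child of the lower end of $Q$. The resulting set $F^Q$ is hereditary in $H$, has width at most $s$, and satisfies $|F^Q|\ge|F|-|P|-s$. Once $V(H)\setminus F^Q$ is embedded, both ends of $Q$ are embedded and not active.

Let $Q=q_{-L}\dots q_L$ be such a path. For $|i|<L$, let $w_i$ be the number of vertices \emph{hanging at} $q_i$, that is, lying in components of $T-V(Q)$ adjacent to $q_i$. We call $Q$ \emph{thin of radius $L$} if
\begin{equation}\label{thin}
\sum_{|i|\le\rho}w_i\le\frac{\rho}{4m}\qquad\text{for all integers }1\le\rho<L.
\end{equation}
Maker can finish by moving inwards along a thin path from both sides.

\begin{lemma}\label{thinfinish}
Let $Q$ be thin of radius $L\ge10m$, and let $H=T-q_0q_1$ be rooted at $r$ and $q_L$. Suppose that the position is $a$-tidy, both ends of $Q$ are embedded, $q_i$ is new for $|i|<L/2$, and at most $L/10$ vertices outside the body are new. Then Maker can complete $T$ wasting at most one move.
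\end{lemma}

\begin{proof}
Give level $|i|$ to $q_i$ and the vertices hanging at it, and level $L$ to all vertices outside the body. The \emph{tips} are the embedded vertices of $Q$ nearest to $q_0$ on either side. As long as some active vertex has level at least $3m$, Maker closes one of maximum level. If it is a tip, she embeds its child on $Q$ first. For side moves she names the children on $Q$ of the two tips.

The levels of the closed vertices never increase, and a closing has at most as many side moves as children off $Q$. Hence, for every $\rho\le L$, the closings of level at most $\rho$ involve at most $\rho/6$ children off $Q$ and at most $\rho/6$ side moves.

It follows that both tips have level at least $\rho/3$ throughout a closing of level $\rho$. Indeed, a tip which has advanced only by side moves has level at least $L/2-L/6$. Any other tip last advanced otherwise in a closing of some level $\rho'\ge\rho$, and so has level at least $\rho'-1-\rho'/6$. Thus $|A|\ge2\rho/3-1\ge2(1+\rho/6)+a$, and Lemma~\ref{ops}(iii) always applies.

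By~\eqref{thin}, $w_i=0$ for $|i|<4m$. So in the end the new vertices form the interior of the path between the tips, and there are at least $m$ of them. Breaker has at most $\binom a2+2a+1\le m/100$ edges among $A$ and the tips. Maker finishes by Lemma~\ref{ham}.
\end{proof}

If $T$ has no large hereditary set of small width, then it has a long thin path.

\begin{lemma}\label{dich}
Let $s\le t/2$ and $st\ge10^5mn$. Then $T$ has a hereditary set of size at least $t/(400m)$ and width at most $s$, or a thin path of radius $L$ with $st/(200n)\le L\le st/(64n)$.
\end{lemma}

\begin{proof}
Let $R$ be the set of vertices with more than $s$ proper descendants. If at least $t/2$ non-leaves lie outside $R$, then the vertices whose parent lies outside $R$ form the required hereditary set. So assume that $|R|\ge t/2$.

For $v\in R$, let $w(v)$ be the number of vertices outside $R$ whose nearest ancestor in $R$ is $v$. Call $v$ \emph{special} if it is the root, has at least two children in $R$, or satisfies $w(v)>s$. Every vertex of $R$ with no child in $R$ satisfies $w(v)>s$, so there are at most $2n/s\le t/8$ special vertices. The other vertices of $R$ form at most $2n/s$ descending paths. Those paths which have at least $st/(16n)$ vertices therefore cover at least $t/4$ vertices.

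If the sum of $w$ over the non-special vertices is at least $t/(400m)$, then the vertices counted in this sum form the required hereditary set. Otherwise one of the paths has $\Lambda\ge st/(16n)$ vertices and total weight $w$ at most $\Lambda/(100m)$.

We now use the covering argument behind the Hardy--Littlewood maximal inequality. Identify this path with an interval of integers, and put $w=0$ outside it. Call a point $p$ of the path \emph{crowded} if some interval $I=[p-\rho,p+\rho]$ with $\rho\ge1$ has $w(I)>\rho/(4m)$. Such an interval satisfies $|I|<12m\,w(I)$. A minimal cover of the crowded points by such intervals covers no point three times. Hence at most $24m\cdot\Lambda/(100m)<\Lambda/4$ points are crowded.

Choose a point $q_0$ in the middle third of the path which is not crowded, and put $L_0=\lfloor st/(64n)\rfloor$. For some $L\in[L_0/2,L_0]$, both points at distance $L$ from $q_0$ have weight zero. The path between them is thin.
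\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{upper} for trees with a long bare path}]
Let $Q_0$ be a long bare path. Suppose first that $t\le t_0$. Let $F$ be the set of leaves other than $r$; it has width at most $\Delta$. Maker cuts along $Q_0$ and applies Lemma~\ref{dispose} to $F^{Q_0}$. This leaves $N\ge n-t_0-4\Delta\log k$ new vertices in $H$. Lemma~\ref{finish}(ii) applies with $K=\lfloor N/\Delta\rfloor\ge\kappa+41$, so she wastes at most $1+n/\kappa!$ moves.

Now let $t>t_0$. We show that one wasted move suffices. Put $f=t/(400m)$, and note that $\Delta\log k=o(f)$. Call a hereditary set $F$ of $T$ \emph{$K$-spread} if $|F|\ge f$ and its width is at most $|F|/K$.

If there is a $2\lceil\log n\rceil$-spread set $F$, Maker cuts along $Q_0$ and applies Lemma~\ref{dispose} to $F^{Q_0}$. At least half of $F$ remains new in $H$, so Lemma~\ref{finish}(i) applies with $K=\lceil\log n\rceil$.

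Otherwise let $K<2\lceil\log n\rceil$ be the largest integer for which a $K$-spread set $F$ exists. Such an integer exists because $V(T)\setminus\{r\}$ is $1$-spread. Apply Lemma~\ref{dich} with $s=f/(2K)$. Its hypotheses hold since $t\ge f\ge n/\log n$. There is no $2K$-spread set, so we obtain a thin path $Q$ whose radius satisfies
\[
\frac{t^2}{160000\,mKn}\le L\le\frac f{128}.
\]
In particular $L\ge10m$, and the body of $Q$ has at most $3L$ vertices.

\textbf{Case 1: $K\ge\sqrt k$.} Maker cuts along $Q$ and applies Lemma~\ref{dispose} to $F^Q$. At least half of $F$ remains new in $H$, so she can apply Lemma~\ref{level} with $\lfloor K/2\rfloor$ in place of $K$. Since $t\ge n/K^2$ and $m\le K$, we have $L\ge n/(160000K^6)$. The number of new vertices left outside the body is therefore at most
\[
20\max\{1000a,\ n/(\lfloor K/2\rfloor-40)!\}\le L/10.
\]

\textbf{Case 2: $K<\sqrt k$.} Here $t>n/2$, since otherwise the leaves other than $r$ would form a $(k/3)$-spread set. Thus $L=\Omega(n/(m\sqrt k))$, and so $L\ge20\Delta\log k$. By~\eqref{thin} there is $L'\in[L/2,0.6L]$ with $w_{L'}=w_{-L'}=0$. Let $P$ be the body of $q_{-L'}\dots q_{L'}$, and root $H=T-P$ at $r$ and $q_L$. The rest of the body of $Q$ is hereditary in $H$. It consists of two loads, each of size between $L-L'$ and $L-L'+L/(4m)$. Maker applies Lemma~\ref{dispose} to this set.

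\medskip
In both cases the position is $(a-2)$-tidy and the two neighbours of $P$ have degree two. It is therefore $a$-tidy with respect to $T-q_0q_1$, and Lemma~\ref{thinfinish} completes the proof.
\end{proof}

\section{Trees with no long bare path}\label{sec:leaves}

In this section Maker aims for a leaf position. The difficulty is to obtain the set $Z$, because in a tidy position every open vertex may have marks.

\begin{proof}[\textbf{Proof of Theorem~\ref{upper} for trees with no long bare path}]
We begin with a count. Root $T$ at any non-leaf, and consider a set of vertices which is closed under taking children and contains $j\ge1$ supports. Fewer than $j$ of its vertices have two or more non-leaf children. Each of its other non-leaves is a support or has degree two. As there is no long bare path, the set contains at most $2(m+2)j$ non-leaves.

If $t\le t_0$, let $F$ be the set of all leaves and put $s=\Delta$. Otherwise let $F$ contain one leaf adjacent to each support and put $s=1$; then $|F|\ge t/(2(m+2))=\Omega(a^2\Delta)$. Put
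\[
g=10^5a,\qquad E=a\Delta+a^3s.
\]
In both cases $E=o(|F|)$, and $T$ has at least $k/2$ supports.

We will show that Maker can reach, without wasting a move, a leaf position in which $|Z|\ge25000a$ and the new vertices outside the reserve form a subset of $F$ of size $N=|F|-O(E)$. This suffices. If $t\le t_0$, then Lemma~\ref{finish}(ii) applies with $K=\lfloor N/\Delta\rfloor\ge\kappa+41$. If $t>t_0$, then Lemma~\ref{finish}(i) applies with $K=N$.

\medskip
\textbf{Case 1: the non-leaves of $T$ do not span a star.} The tree spanned by the non-leaves has two leaves with different neighbours. The closed neighbourhoods of these two neighbours share at most two vertices. So we can choose one of these leaves, $y$, with neighbour $p$, such that at least $g$ supports are at distance at least two from $p$.

Root $T$ at $p$. Let $P_1$ consist of $g$ deepest supports and all their descendants. This set contains exactly $g$ supports and no child of $p$. Let $P$ consist of $P_1$, $y$ and the children of $y$. Then $P$ has $O(a^3)$ non-leaves and $O(a\Delta)$ leaves.

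\textbf{Stage I.} Maker applies Lemma~\ref{dispose} to $F\setminus P$ in $H=T-P$. From now on children refer to $T$.

At most $g+1$ embedded vertices have a child in $P$, and each has at most $a+\Delta$ marks. Call the other vertices which are open at this moment \emph{ordinary}. Each has at most $a$ marks and at most $s$ new children. Together they have $N_0=|F|-O(E)$ new children, all in $F$. Call $x\in A$ \emph{bad} if the ordinary vertices of which it is now a mark have more than $N_0/2$ new children in total. By double counting, fewer than $2a$ vertices are bad.

An edge of Breaker is \emph{relevant} if one end is available and the other is either available or open and not ordinary. There are now $O(a\Delta)$ relevant edges, and Maker's moves create none. An available vertex is \emph{fresh} if it is not bad and lies on no relevant edge. The remaining stages will last $O(E)$ rounds, so fresh vertices always exist.

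\textbf{Stage II.} Maker uses up the bad vertices. While at least two of them are available, she embeds non-leaves of $P_1$ at fresh vertices. Each time she embeds a support, she attaches a bad vertex to it as a leaf in the following round. Breaker cannot prevent this with one move.

If one bad vertex $x$ remains, she uses a double threat from~\cite[Section 3]{CFGHL}. Some open vertex $p'\ne p$ has a new non-leaf child in $P_1$. Maker claims $xv$ for a fresh vertex $v$, and then one of $pv$ and $p'v$. This embeds $y$, or that child of $p'$, at $v$, and one of its children at $x$. The stage lasts $O(a^3)$ rounds and embeds at most $2a+2$ supports.

\textbf{Stage III.} Maker embeds the remaining non-leaves in depth-first order. She builds a set $Z$, initially empty, and maintains the following property. Breaker has at most one edge between $Z$ and $A$, and the available end of this edge lies on no other relevant edge. She plays by two rules.
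\begin{enumerate}
\item[(1)] Suppose that Breaker's last edge is relevant and has an available end $x$ which is a mark of a vertex of $Z$ and lies on at least two relevant edges. Maker attaches $x$ to an ordinary vertex.
\item[(2)] Otherwise, let $v$ be the next non-leaf and let $u$ be its parent. If a vertex of $Z\setminus\{u\}$ has a mark $x$, Maker embeds $v$ at $x$. If not, she embeds $v$ at a fresh vertex, and removes $u$ from $Z$ if $u\in Z$ has two marks. In either case she adds $v$ to $Z$ if it is a support.
\end{enumerate}
Rule (1) makes Breaker's last edge irrelevant. When rule (2) applies, each mark of a vertex of $Z$ lies on only one relevant edge. Hence $ux$ is free and $v$ has no marks when it is embedded. Both rules therefore maintain the property.

Rule (2) is used $O(a^3)$ times. A round in which rule (1) is used decreases the number of relevant edges, so there are $O(a\Delta)$ such rounds. They give no marks to ordinary vertices. Thus only $O(a^3)$ ordinary vertices gain a mark during Stages II and III; call the others \emph{intact}. Since no bad vertex is left,
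\begin{equation}\label{sink}
\begin{minipage}{0.82\textwidth}
every available vertex has free edges to a set of intact vertices with at least $N_0/2-O(E)>s$ new children in total.
\end{minipage}
\end{equation}
In particular, Maker can follow rule (1).

A vertex embedded in this stage has at most one mark when the next non-leaf is embedded. So it can be removed from $Z$ only if it has at least two non-leaf children. Among the non-leaves embedded in this stage, such vertices are outnumbered by those with no non-leaf child, which are supports and stay in $Z$. At the end of the stage we therefore have $|Z|\ge(g-2a-2)/2$.

\textbf{Stage IV.} All new vertices are now leaves. Maker removes from $Z$ the vertex with a mark, if there is one. While two vertices of $Z$ have more than one new child, she attaches a vertex to one of them, using Breaker's new mark if he has just created one. No new marks survive these rounds. She then removes from $Z$ the vertex with more than one new child, if there is one.

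Let $G$ be the set of open vertices which are neither intact nor in $Z$. These vertices have $O(E)$ new children in total, and each has $O(E)$ marks. Maker now embeds all these children. If Breaker creates a mark $x$ of a vertex outside $G$, she attaches $x$ to $G$ if possible, and otherwise to an intact vertex by~\eqref{sink}. After any other move she attaches an arbitrary vertex to $G$.

Each attachment to an intact vertex removes a mark from every open vertex of $G$, and $G$ gains marks only in rounds in which it gets a child. So the stage lasts $O(E)$ rounds, \eqref{sink} remains valid, and the required free edges exist. The result is the desired leaf position.

\medskip
\textbf{Case 2: the non-leaves of $T$ span a star with centre $u$.} Let $z_1,\dots,z_q$ be the neighbours of $u$, with $d_1\ge\dots\ge d_q\ge0$ children respectively. Since $d_2+\dots+d_q\ge n-2\Delta$ and $q\le\Delta$, we have
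\begin{equation}\label{star}
d_2+\dots+d_i\ge(k-2)(i-1)>2i\qquad(2\le i\le q).
\end{equation}
Maker first claims an edge disjoint from Breaker's first edge. His second edge misses one of its ends. She takes that end as $z_1$ and the other as $u$, and embeds $z_2$ at a vertex isolated in $B$.

She then embeds $z_3,\dots,z_q$ in order, keeping all $z_j$ free of marks. Suppose that Breaker creates a mark $x$ of some $z_j$. If $x$ lies on no other edge of $B$, she embeds the next neighbour of $u$ at $x$. Otherwise she attaches $x$ as a leaf to another open $z_{j'}$. After any other move she embeds the next neighbour of $u$ at a vertex isolated in $B$.

Every vertex attached as a leaf in this way lies on an edge which Breaker claimed in an earlier round in which a neighbour of $u$ was embedded. So while $i$ neighbours are embedded, at most $2i$ such attachments have been called for. By~\eqref{star}, two of $z_1,\dots,z_i$ are open, and Maker can follow the strategy.

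After at most $3\Delta$ rounds, all new vertices are leaves and no open vertex has a mark. At least $k-4$ vertices are open. Maker lets $Z$ consist of any $g$ of them and plays as in the first paragraph of Stage IV. As $t\le\Delta+1\le t_0$, this gives the desired leaf position.
\end{proof}

\section{Trees which cannot be built quickly}\label{sec:lower}

\begin{proof}[\textbf{Proof of Theorem~\ref{lower}}]
We first show that $\tau(n,6)\ge n$, by adapting the binary tree example of~\cite{CFGHL}. Take an $n$-vertex tree with all degrees in $\{1,3,6\}$. If an edge is deleted from it, then the ends of that edge are the only vertices with degree outside this set. So after $n-2$ moves Maker has at most one edge which completes the tree, and Breaker can claim it. This proves the theorem for $n<(k+4)!$.

Let $n\ge(k+4)!$ and $c=k+1$. Let $T$ have exactly $c$ non-leaves, forming a path, each of degree $D$ or $D+1$, where
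\[
D=\lfloor(n+c-2)/c\rfloor\ge(n-1)/c.
\]
Then $\Delta(T)\le n/c+2\le n/k$. Suppose that Maker has a strategy which wastes at most $w$ moves. We will show that
\begin{equation}\label{low}
D\le6\,c!\,(w+3).
\end{equation}
We may assume that $D>w+2$.

Breaker plays arbitrarily until $c$ vertices have degree at least $w+2$ in $M$. These must be the non-leaves of the final copy, and we call them \emph{centres}. One of them now has degree exactly $w+2$. The \emph{demand} of a centre $u$ is $D-d_M(u)$. Let $R$ be the current set of non-centres which Maker has not joined to any centre. The degrees in $M$ of the centres sum to at most $(n-c-|R|)+2(c-1)+2w$. Hence the demands always sum to at least $|R|-c-2w$.

Breaker now plays $c$ phases. In phase $i$ he picks, among the centres not picked before, a centre $u$ of largest demand $d_i$. Maker still has to claim at least $d_i$ edges of the final copy at $u$. At most two of them go to centres, and at most $w$ go to vertices which by then are joined to another centre. So at least $d_i-w-2$ times she must join $u$ to a vertex which is then in $R$. The phase ends when she has done so that many times, and it is empty if $d_i\le w+2$.

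Throughout the phase Breaker claims edges between $u$ and $R$. Such an edge is free, because Maker still needs one and $R$ only shrinks. Each of his moves increases the number of his edges between $u$ and $R$ by one. A move of Maker decreases this number by at most one, and does not decrease it if she joins $u$ to $R$. At the end of the phase, therefore, $|R|\ge d_i-w-2$, and $u$ has demand at most $w+2$.

Put $Y=(c+3)(w+3)$. Summing the demands after phase $i$ gives
\[
d_i\le(c-i)d_{i+1}+Y\quad(i<c),\qquad d_c\le Y.
\]
Consequently
\[
D-w-2\le d_1\le Y\sum_{j=0}^{c-1}\frac{(c-1)!}{j!}\le\mathrm{e}\,Y(c-1)!,
\]
which implies~\eqref{low} since $c\ge3$.

Finally, let $x=n/(k+4)!\ge1$. By~\eqref{low} we have $w+3\ge n/(6(k+2)!)\ge5x$, and so $n-1+w\ge n+x$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

\textbf{The argument of the factorial.} The two bounds in Theorem~\ref{main} differ by $O(\log^4k)$ inside the factorial. Lemma~\ref{level} loses only an additive constant there; the rest is lost in preparing for it. We do not know whether $\log^4k$ can be replaced by a constant. We have not tried to optimize $k_0$.

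\medskip
\noindent\textbf{Trees which need no wasted move.} Below the threshold of Corollary~\ref{cor}, every tree satisfies $\tau(T)\in\{n-1,n\}$. Our methods do not decide which value a given tree takes, so the characterization problem posed in~\cite{CFGHL} is left open.

\end{document}
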